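\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ga}{\mathfrak a}
\newcommand{\gm}{\mathfrak m}
\newcommand{\gq}{\mathfrak q}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\la}{\lambda}
\newcommand{\s}{\sigma}
\newcommand{\vt}{\vartheta}
\newcommand{\ve}{\varepsilon}

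\begin{document}

\title{Quasi-normal modes for Dirac fields in Kerr--Newman--de Sitter black holes via two contour integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Iantchenko's complete asymptotic expansion of the quasi-normal modes of Dirac fields on slowly rotating Kerr--Newman--de Sitter black holes. The radial and angular equations are instances of one $2\times2$ system. Each quantization condition is a period of its Riccati series along a closed contour that avoids all turning points. No microlocal analysis is used, massive fields need no separate treatment, and the result extends from strips to a sector. We also correct three points of the original statement. In particular, the mass of the field splits the modes into two families at the third term of the expansion.
\end{abstract}

\section{Introduction.}

\subsection{Background.}
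Fix the mass $M>0$ and charge $Q\in\R$ of the black hole and the cosmological constant $\Lambda>0$. We assume that the horizons are non-degenerate at zero rotation, that is,
$$F(r)=1-\frac{2M}r+\frac{Q^2}{r^2}-\frac{\Lambda r^2}3$$
is positive between two simple positive zeros. For a rotation parameter $a$ put
$$\Delta_r=(r^2+a^2)\Big(1-\frac{\Lambda r^2}3\Big)-2Mr+Q^2,\quad \Delta_\vt=1+\frac{a^2\Lambda}3\cos^2\vt,\quad E=1+\frac{a^2\Lambda}3 .$$
For small $a$ the two zeros persist as simple zeros $r_-<r_+$ of $\Delta_r$. The coordinate $x$ with $dx=(r^2+a^2)\,dr/\Delta_r$ maps $(r_-,r_+)$ onto $\R$.

We use the Hamiltonian of \cite{Ia}; see also \cite{DN}. Let $\Gamma^0,\dots,\Gamma^3$ be anticommuting Hermitian $4\times4$ matrices with square one, $\Gamma^5=\Gamma^0\Gamma^1\Gamma^2\Gamma^3$, and $D=-i\partial$. A field of charge $\gq\in\R$ and mass $\gm\in\R$ evolves under $\cD=J^{-1}\cD_0$, where
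\begin{gather*}
\cD_0=\Gamma^1D_x+\gm r\ga\,\Gamma^0+\frac{aED_\varphi+\gq Qr}{r^2+a^2}+\ga\,\cD_{\mathbb S^2},\qquad J=1+\ga\frac{a\sin\vt}{\sqrt{\Delta_\vt}}\Gamma^3,\\
\cD_{\mathbb S^2}=\Gamma^2\Delta_\vt^{1/4}D_\vt\Delta_\vt^{1/4}+\Gamma^3\frac{ED_\varphi}{\sqrt{\Delta_\vt}\sin\vt}-a\gm\cos\vt\,\Gamma^5,\qquad \ga=\frac{\sqrt{\Delta_r}}{r^2+a^2}.
\end{gather*}
The operator $\cD$ acts in $\cH=L^2(dx\,d\vt\,d\varphi;\C^4)$ and is self-adjoint for the scalar product $(J\cdot,\cdot)$. It preserves the subspaces $\cH_k=\ker(D_\varphi-k)$, $k\in\Z+\frac12$. For $0\ne\chi\in C_0^\infty(\R_x)$ put
$$\cR_\chi(\la,k)=\chi(\cD-\la)^{-1}\chi\big|_{\cH_k},\qquad \Im\la>0 .$$
This family continues meromorphically to $\C$ (Proposition \ref{p:res}). Its poles, for all $k$, are the \emph{quasi-normal modes}, or resonances.

\subsection{Quasi-normal modes.}
S\'a Barreto and Zworski \cite{SZ} proved that, for scalar waves on the de Sitter--Schwarzschild metric, the resonances in a strip approach a lattice. Dyatlov \cite{Dy1,Dy2} defined the resonances of slowly rotating Kerr--de Sitter black holes and found their complete expansion. Iantchenko \cite{Ia} carried this over to Dirac fields.

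The proof in \cite{Ia} reduces the Dirac operators to scalar ones, by squaring and by pseudodifferential decoupling, and then applies Dyatlov's methods. These include complex scaling with escape functions, a microlocal normal form at the barrier top, and normal forms and Grushin problems for a joint spectrum on the sphere. We know of no other proof in the rotating case; the recent paper \cite{Li}, for instance, takes \cite{Dy2} as input. Without rotation, Hitrik and Zworski \cite{HZ} described the scalar resonances in a sector, with exponentially small errors, by analytic microlocal analysis.

Our tools are classical. Quantization by counting zeros with a contour integral of the Riccati series is due to Wentzel \cite{We} and Dunham \cite{Du}. Progressive paths are standard in the complex WKB method \cite{Ol}, which was applied to barrier tops in \cite{Ra} and to $2\times2$ systems in \cite{FLN}. In the physics literature, angular eigenvalues have been characterized by a monodromy condition \cite{NMLC} and by a quantum period \cite{AGH}. From \cite{Dy1} we take the representation of the resolvent as an integral over the separation constant. Lemma \ref{l:large} also follows the plan of \cite[Section 6]{Dy1}, with a reflection in place of the semiclassical analysis. What we add is a choice of contours on which one application of Gronwall's inequality justifies both quantization conditions, uniformly in all indices.

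\section{Main results.}

Since $(F/r^2)'=-2r^{-5}(r^2-3Mr+2Q^2)$, the function $F/r^2$ has exactly one critical point $r_0$ between the two zeros, a non-degenerate maximum. Put
$$z_0=\frac{F(r_0)^{1/2}}{r_0}=\Big(\frac M{r_0^3}-\frac{Q^2}{r_0^4}-\frac\Lambda3\Big)^{1/2},\qquad \beta=\Big(\frac{3M}{r_0}-\frac{4Q^2}{r_0^2}\Big)^{1/2}.$$
The constant $\alpha/z_0$ of \cite{Ia} is $\beta z_0$.

\begin{theorem}\label{t:strip}
There is $a_0>0$, depending only on $M,Q,\Lambda$, with the following property. For $|a|<a_0$ and every $\nu_0$ there are $C_\la,C_m$ such that the quasi-normal modes with $\Re\la>C_\la$, $\Im\la>-\nu_0$ coincide modulo $\cO(|\la|^{-\infty})$ with the pseudopoles
$$\cF^\pm(m,l,k),\qquad m\in\Z,\quad 0\le m\le C_m,\quad l,k\in\Z+\tfrac12,\quad |k|\le l .$$
Here $\cF^\pm\sim\sum_{j\ge0}\cF_j(m,l,k;\pm\gm)$ are classical symbols of order $1$ in $(l,k)$, smooth in the cone $m\in[0,C_m]$, $|k|\le l$. The terms $\cF_0,\cF_1$ do not depend on $\gm$. The term $\cF_0$ is real and does not depend on $m$. For $a=0$,
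\begin{gather}
\cF^\pm=z_0\big(l+\tfrac12\big)+\frac{\gq Q}{r_0}-i\beta z_0\big(m+\tfrac12\big)+\cO(l^{-1}),\label{e:lead}\\
\cF^+-\cF^-=\gm F(r_0)\,l^{-1}+\cO(l^{-2}).\label{e:fine}
\end{gather}
For $|a|<a_0$ and all $|k|\le l$,
\begin{equation}\label{e:zeeman}
\partial_k\cF_0=a\,(r_0^{-2}-z_0^2)+\cO(a^2).
\end{equation}
\end{theorem}

The word ``coincide'' means that each quasi-normal mode in the region is within $\cO(|\la|^{-\infty})$ of a pseudopole, and each pseudopole with large $l$ is equally close to a quasi-normal mode.

\begin{remark}\rm
This is Theorem 2.1 of \cite{Ia} (we refer to the arXiv text), with three corrections. That theorem does not hold exactly as printed.

1) The statement in \cite{Ia} has a single symbol. For $\gm=0$ our two symbols agree. For $\gm\neq0$, $a=0$, formula \eqref{e:fine} shows that two are needed: a term of degree $-1$ that is continuous in $k/l$ can follow only one family. This fine structure is known in physics \cite{KZ}. For $Q=0$, \eqref{e:fine} matches the formal computation in \cite[(36)]{ABGV}.

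2) The term $\gq Q/r_0$ in \eqref{e:lead} is missing from \cite[(2.1)]{Ia}.

3) As $r_0F'(r_0)=2F(r_0)$, formula (2.3) of \cite{Ia} reduces to $-a(r_0^{-2}+z_0^2)$, with no remainder. The first-order calculation in Section 10 of that paper gives the sign in \eqref{e:zeeman}. For $Q=0$, \eqref{e:zeeman} is Dyatlov's value $a(2+9\Lambda M^2)/(27M^2)+\cO(a^2)$.
\end{remark}

Our argument does not use that $\Im\la$ is bounded, so we prove the following stronger result.

\begin{theorem}\label{t:sector}
There are $a_0,\ve_0,\ve_1>0$, depending only on $M,Q,\Lambda$, such that the following holds for $|a|<a_0$. There are real-analytic functions $\cG_j(m,l,k;\gm)$ on the cone $0\le m\le\ve_0l$, $|k|\le l$, $l>0$, homogeneous of degree $1-j$ in $(m,l,k)$. For all $m\in\Z$ and $l,k\in\Z+\frac12$ in this cone with $l$ large, there are quasi-normal modes
$$\la^\pm_{mlk}\sim\sum_{j\ge0}\cG_j(m,l,k;\pm\gm),\qquad l\to\infty,$$
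with an expansion uniform in $m,k$. Every quasi-normal mode with $\Re\la$ large and $\Im\la>-\ve_1\Re\la$ is one of them.
\end{theorem}

Apart from textbook facts on differential equations and perturbation theory, we quote only two classical results, stated in Section \ref{s:ang0}. Nothing from \cite{Ia,Dy1,Dy2} is assumed. Throughout, $|a|$ is small. The bounds imposed on $|a|$ and on the other small constants come from leading terms, which do not contain $\gq$ or $\gm$.

{\bf Plan of the paper.} Section \ref{s:prel} separates the variables and proves the one WKB lemma that we need. Section \ref{s:res} reduces the poles of the resolvent to the separated equations. Sections \ref{s:ang} and \ref{s:rad} give the angular and radial quantization conditions, and Section \ref{s:comb} combines them.

\section{Preliminaries.}\label{s:prel}

\subsection{Separation of variables.}
All choices of the $\Gamma^j$ are unitarily equivalent. In terms of the Pauli matrices we take
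$$\Gamma^0=\s_2\otimes1,\quad\Gamma^1=\s_1\otimes1,\quad\Gamma^2=\s_3\otimes\s_1,\quad\Gamma^3=\s_3\otimes\s_3,\quad\text{so that }\Gamma^5=-\s_3\otimes\s_2.$$
Introduce the coordinates $d\xi=\ga\,dx=dr/\sqrt{\Delta_r}$ and $ds=d\vt/\sqrt{\Delta_\vt}$, with $\xi=0$ at $r_0$ and $s=0$ at $\vt=0$. Multiply spinors by $\Delta_\vt^{1/4}$, which is unitary from $L^2(d\vt)$ to $L^2(ds)$. On $\cH_k$ we obtain
\begin{equation}\label{e:sep}
\cD_0-\la J=\ga\big[(\s_1D_\xi+\gm r\s_2-V)\otimes1+\s_3\otimes A_k(\la)\big],
\end{equation}
where $A_k(\la)=\s_1D_s+a\gm\cos\vt\,\s_2+W\s_3$ and
$$V=\frac{\la(r^2+a^2)-aEk-\gq Qr}{\sqrt{\Delta_r}},\qquad W=\frac{Ek-a\la\sin^2\vt}{\sqrt{\Delta_\vt}\sin\vt}.$$
Replacing $A_k(\la)$ by a number $\mu$ in \eqref{e:sep} gives the radial operator
$$L(\la,\mu)=\ga(\s_1D_\xi+\gm r\s_2+\mu\s_3-V).$$
Both $L(\la,\mu)f=0$ and $A_k(\la)f=\mu f$ have the form
\begin{equation}\label{e:sys}
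f'=(iX\s_1-Y\s_2+Z\s_3)f=\begin{pmatrix}Z&i(X+Y)\\ i(X-Y)&-Z\end{pmatrix}f .
\end{equation}
In the radial case $'=d/d\xi$ and $(X,Y,Z)=(V,\mu,\gm r)$. In the angular case $'=d/ds$ and $(X,Y,Z)=(\mu,W,a\gm\cos\vt)$. The matrix is traceless, so the determinant of two solutions is constant.

\subsection{The angular operator.}\label{s:ang0}
We use two classical facts.
\begin{itemize}
\item The operator $\mathbb D_k=\s_1D_t+k\s_3/\sin t$ is the $k$-th mode of the Dirac operator on the round sphere. It is essentially self-adjoint on $C_0^\infty(0,\pi)$, and its spectrum consists of the simple eigenvalues $\pm n$, with $n\in\Z$, $n>|k|$; see \cite{CH}.
\item (Keldysh \cite[Ch.~V]{GK}.) The root vectors of a bounded perturbation of a self-adjoint operator with Hilbert--Schmidt resolvent span a dense subspace.
\end{itemize}
Rescale $s$ to $t=c_as\in(0,\pi)$, where $1\le c_a=1+\cO(a^2)$. At both ends $E/(\sqrt{\Delta_\vt}\sin\vt)$ and $c_a/\sin t$ have the same residue. Their difference is therefore analytic in $(t,a)$ up to the ends, and it vanishes for $a=0$. Hence
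\begin{equation}\label{e:pert}
A_k(\la)=c_a\mathbb D_k+\mathcal B,\qquad\|\mathcal B\|\le C|a|\,(|k|+|\la|+|\gm|),
\end{equation}
with $\mathcal B$ norm continuous in $a$ and affine in $\la$. So $A_k(\la)$ has compact resolvent and a complete system of root vectors. Its imaginary part has norm at most $|a\Im\la|$. Together with \eqref{e:pert}, this shows that every eigenvalue $\mu$ satisfies
\begin{equation}\label{e:apriori}
|\Im\mu|\le|a\Im\la|,\qquad |k|\le2|\mu|+|\la|+|\gm| .
\end{equation}

\subsection{Outgoing solutions.}
The horizons $r_\pm$ correspond to finite points $\xi_-<0<\xi_+$. The function $r(\xi)$ solves $r''=\frac12\partial_r\Delta_r$. It is thus holomorphic near $[\xi_-,\xi_+]$, analytic in $a^2$, and even about $\xi_\pm$. As $\sqrt{\Delta_r}=r'$, the function $V$ is odd about $\xi_\pm$. There it has at most a simple pole, with residue $(\la-\Omega_\pm)/\kappa_\pm$, where
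$$\Omega_\pm=\frac{aEk+\gq Qr_\pm}{r_\pm^2+a^2},\qquad\kappa_\pm=\frac{\partial_r\Delta_r(r_\pm)}{2(r_\pm^2+a^2)},\qquad\kappa_+<0<\kappa_- .$$
The \emph{outgoing solutions} of the radial equation are the Frobenius solutions
$$f^\pm=|\xi-\xi_\pm|^{\nu_\pm}g^\pm(\xi),\qquad\nu_\pm=-i\,\frac{\la-\Omega_\pm}{|\kappa_\pm|},\qquad g^\pm(\xi_\pm)=\binom1{\pm1},$$
with $g^\pm$ holomorphic near $\xi_\pm$. We continue them analytically from $(\xi_-,\xi_+)$. The recursion for $g^\pm$ divides only by $j$ and $j+2\nu_\pm$, $j\ge1$. So $f^\pm$ is entire in $\mu$ and meromorphic in $\la$, with poles in
$$\cE_k=\{\Omega_\pm-\tfrac i2j|\kappa_\pm|:\ j=1,2,\dots\}.$$
For $\Im\la>0$ it decays exponentially as $x\to\pm\infty$. The map $f\mapsto\s_1f(2\xi_\pm-\xi)$ preserves the equation, so uniqueness of the Frobenius series gives
\begin{equation}\label{e:refl}
g^\pm(2\xi_\pm-\xi)=\pm\s_1g^\pm(\xi).
\end{equation}
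Put $\cW(\la,\mu)=\det(f^+,f^-)$. Conjugating $L$ by $\s_1$ and $A_k$ by $\s_2$ shows that
\begin{equation}\label{e:sym}
(\mu,\gm)\mapsto(-\mu,-\gm)\quad\text{preserves both equations and the outgoing conditions.}
\end{equation}

\subsection{The Riccati series.}
Let $(\la,\mu,k)$ be of size $h^{-1}$, with $h$ small. In \eqref{e:sys} write $X=X_0+X_1$. Here $X_0$ and $Y$ are linear in $(\la,\mu,k)$, while $X_1$ and $Z$ do not depend on these parameters. In the radial case $X_1=-\gq Qr/r'$, and in the angular case $X_1=0$. Put
$$p^2=X_0^2-Y^2,\qquad B=X_0+Y.$$
We work near paths of bounded length that stay at a fixed distance from the singularities, on which $|p|\ge c/h$ and a branch of $p$ has been chosen. All estimates are uniform under these conditions.

The vector $e^{\int\phi}\binom1w$ solves \eqref{e:sys} if and only if
\begin{equation}\label{e:ric}
w'=i(X-Y)-2Zw-i(X+Y)w^2,\qquad\phi=Z+i(X+Y)w .
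\end{equation}
There are two formal solutions $w^\pm=\sum_{j\ge0} w_j^\pm$, with $w_j^\pm$ homogeneous of degree $-j$ in $(\la,\mu,k)$. Indeed $w_0^\pm=\pm p/B$, and each further term is found from the previous ones by dividing by $\pm2ip$. Correspondingly $\phi^\pm=\sum\phi_j^\pm$, with $\phi_j^\pm$ of degree $1-j$. Eliminating $w$ gives
$$(\phi-Z)'-\frac{(X+Y)'}{X+Y}(\phi-Z)+\phi^2=Z^2+Y^2-X^2 .$$
From this we read off
\begin{equation}\label{e:terms}
\phi_0^\pm=\pm ip,\qquad\phi_1^+=\frac12\Big(\log\frac Bp\Big)'+\frac{iX_0X_1}p,\qquad\phi_2^+=\frac{B\,(Z/B)'}{2ip}+(\text{even in }Z).
\end{equation}
In particular, the mass enters neither $\phi_0$ nor $\phi_1$.

From now on $w^\pm$ denote Borel sums of these series. The cut-offs depend on $h$ alone, so the sums are holomorphic in the variable and in $(\la,\mu)$. Define $\phi^\pm$ by the second formula in \eqref{e:ric}. Subtracting the two Riccati equations gives
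\begin{equation}\label{e:sum}
\phi^++\phi^-=-\big(\log(w^+-w^-)\big)'+\cO(h^\infty).
\end{equation}
For a solution $f$ of \eqref{e:sys} write
$$f=u_+\binom1{w^+}+u_-\binom1{w^-},\qquad\text{so that}\qquad u'=\big(\operatorname{diag}(\phi^+,\phi^-)+\cO(h^\infty)\big)u .$$
We say that $f\ne0$ has \emph{type $p$} at a point if $u_-=\cO(h^\infty)u_+$ there. Changing the branch of $p$ exchanges $u_+$ and $u_-$. Solutions of types $p$ and $-p$ at the same point are linearly independent.

A path with unit tangent $e$ is \emph{progressive} for $p$ if $\Im(pe)\le0$ along it. It is \emph{strictly progressive} if $\Im(pe)\le-c/h$.

\begin{lemma}\label{l:wkb}
Along a progressive path, the matrix taking the initial value of $u$ to its current value is
\begin{equation}\label{e:prop}
e^{\int\phi^+}\Big[\operatorname{diag}\big(1,e^{\int(\phi^--\phi^+)}\big)+\cO(h^\infty)\Big].
\end{equation}
In particular, a solution of type $p$ at the initial point has type $p$ along the whole path, and the increment of $\log u_+$ is $\int\phi^++\cO(h^\infty)$.
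\end{lemma}

\begin{proof}
The vector $e^{-\int\phi^+}u$ solves a system with matrix $\operatorname{diag}(0,\phi^--\phi^+)+\cO(h^\infty)$. Since $\Re\big((\phi^--\phi^+)e\big)=2\Im(pe)+\cO(1)$ is bounded above, the forward propagator of the diagonal part is bounded. Duhamel's formula and Gronwall's inequality give \eqref{e:prop}.
\end{proof}

\section{Resolvent.}\label{s:res}

For small $\delta>0$ we consider the condition
\begin{equation}\label{e:large}
|\Im\mu|<|\Re\mu|,\qquad|\mu|>C_\delta\,(|\la|+|ak|+|\gq|+|\gm|),
\end{equation}
with the constant $C_\delta$ of Lemma \ref{l:large} below.

\begin{proposition}\label{p:res}
1) The family $\cR_\chi(\la,k)$ continues meromorphically to $\C$.

2) A point $\la\notin\cE_k$ is a pole if and only if $\cW(\la,\mu)=0$ for some eigenvalue $\mu$ of $A_k(\la)$. No point $\la\in\C$ is a pole if, for some $\delta$, all eigenvalues of $A_k(\la)$ satisfy \eqref{e:large}.

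3) If $|a|$ is small depending on $\chi$, then $\chi(\cD-\la)^{-1}\chi$ continues meromorphically to $\C$ on all of $\cH$. Its poles are the quasi-normal modes.
\end{proposition}

Part 3) only shows that our definition agrees with the one in \cite{Ia}; it is not used later.

Let $\Phi$ be the fundamental matrix of the radial system with $\Phi=1$ at $\xi=0$. Let $P(\la,\mu)$ be the projection onto $f^+(0)$ along $f^-(0)$. The outgoing inverse $R_r(\la,\mu)$ of $L(\la,\mu)$ has, in the variable $x$, the kernel
$$i\,\Phi(x)\big(P-1_{y>x}\big)\Phi(y)^{-1}\s_1 .$$
The matrix $\cW P$ is entire in $\mu$, meromorphic in $\la$ with poles in $\cE_k$, and nonzero for $\la\notin\cE_k$. The linear map $P\mapsto\chi\Phi P\Phi^{-1}\s_1\chi$ is injective. Hence, locally in $(\la,\mu)$, the operator $\chi R_r\chi$ is bounded exactly when $P$ is, whatever $\chi$ may be.

\begin{lemma}\label{l:large}
Let $K=[\xi_-+\delta,\xi_+-\delta]$, and let $C_\delta$ be large. In the region \eqref{e:large} we have $\cW\ne0$ for $\la\notin\cE_k$, the matrix $P$ is holomorphic, and $\|1_KR_r1_K\|\le C_\delta'/|\mu|$.
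\end{lemma}

\begin{proof}
By \eqref{e:sym} we may assume $\Re\mu>0$. Let first $\la\notin\cE_k$, and put $\Theta(f)=-\langle\s_2f,f\rangle$. Consider $K$ and the two broken lines from $\xi_\pm-\delta$ through $\xi_\pm+i\delta/2$ to $\xi_\pm+\delta$. On these paths the unit tangent $e$ satisfies $\Re(\mu e)\ge|\mu|/4$. Also $|V|+|\gm r|\le|\mu|/8$ there, if $C_\delta$ is large. By \eqref{e:sys}, the derivative of $\Theta(f)$ in arc length is at least
$$2\big(\Re(\mu e)-|V|-|\gm r|\big)|f|^2\ge\tfrac14|\mu|\,|f|^2 .$$
Thus $\Theta(f^\pm)$ increases strictly along the broken line at $\xi_\pm$. But $\Theta(\s_1f)=-\Theta(f)$, so by \eqref{e:refl} its values at the two ends have opposite signs. Therefore
$$\Theta\big(f^+(\xi_+-\delta)\big)<0<\Theta\big(f^-(\xi_-+\delta)\big).$$
Suppose that $Lf=g$, where $g$ is supported in $K$ and $f$ is a multiple of $f^\pm$ near $\xi_\pm$. Integrating the derivative of $\Theta(f)$ over $K$ gives, in $L^2(K,d\xi)$,
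$$\tfrac14|\mu|\,\|f\|^2\le2\|f\|\,\|g/\ga\| .$$
For $g=0$ this shows $\cW\ne0$, and in general it gives the norm bound. So $P$ is locally bounded in the region \eqref{e:large}, and its singularities at $\la\in\cE_k$ are removable.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:res}]
We have $(\cD-\la)^{-1}=(\cD_0-\la J)^{-1}J$. The factor $J$ is invertible and commutes with $\chi$, so we drop it. Write $A=A_k(\la)$, choose $K\supset\operatorname{supp}\chi$, and let $\la$ vary near a point $\la_0$.

Let $\mathcal C$ be the positively oriented boundary of the two truncated sectors $|\Re\mu|\ge\rho$, $|\Im\mu|\le\frac12|\Re\mu|$. Take $\rho$ so large that these lie in \eqref{e:large}, and such that $\mathcal C$ avoids the spectrum of $A$. By \eqref{e:apriori}, only finitely many eigenvalues lie outside the sectors. Let $\Pi(\la)$ be their Riesz projection, and $A^0(\la)$ the restriction of $A$ to its range.

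Let $\mathcal Z$ be the set of $\la\notin\cE_k$ such that $\cW(\la,\mu)=0$ for some eigenvalue $\mu$. Locally it is the zero set of the meromorphic function $\det\cW(\la,A^0(\la))$. It does not meet $\{\Im\la>0\}$, since there the tensor product of $f^+$ with an angular eigenfunction would be an eigenfunction of $\cD$. As $\C\setminus\cE_k$ is connected, none of these determinants vanishes identically.

Define
\begin{equation}\label{e:cont}
S(\la)=\frac1{2\pi i}\int_{\mathcal C}\chi R_r(\la,\mu)\chi\otimes(\mu-A)^{-1}d\mu+\big(\chi\cW R_r\chi\big)(\la,A^0)\,\cW(\la,A^0)^{-1}\Pi .
\end{equation}
The integrand is $\cO(|\mu|^{-2})$, so the first term is holomorphic in $\la$. The second term is meromorphic. It equals the same integral over small circles around the eigenvalues of $A^0$, whenever $R_r$ is holomorphic near them. By Cauchy's theorem $S$ does not depend on $\rho$, so it is a meromorphic family on $\C$.

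If $v$ is a root vector of $A$ with eigenvalue $\mu$ and $\la\notin\mathcal Z\cup\cE_k$, the residue theorem gives the finite sum
\begin{equation}\label{e:root}
S(\la)(g\otimes v)=\chi\sum_{j\ge0}\frac1{j!}\,\partial_\mu^jR_r(\la,\mu)\chi g\otimes(A-\mu)^jv .
\end{equation}
For $\Im\la>0$ the sum decays exponentially in $x$, and by \eqref{e:sep} the operator $\cD_0-\la J$ maps it to $\chi g\otimes v$. The root vectors are complete, so $S(\la)=\chi(\cD_0-\la J)^{-1}\chi$ there. This proves 1).

If $R_r$ is holomorphic near $(\la_0,\mu)$ for all eigenvalues $\mu$, then $S$ is holomorphic at $\la_0$. Conversely, let $\la_0\in\mathcal Z$ and $\cW(\la_0,\mu_0)=0$. As $\la\to\la_0$ there are eigenvalues $\mu(\la)\to\mu_0$, and $\|P(\la,\mu(\la))\|\to\infty$. Applying \eqref{e:root} to the eigenvectors gives $\|S(\la)\|\ge\|\chi R_r(\la,\mu(\la))\chi\|\to\infty$. This proves 2).

Finally, let $|a|C_\delta$ be small, $\la$ bounded and $|k|$ large. By \eqref{e:pert} we may take $\rho=|k|/2$. Then $\Pi=0$ and $\|(\mu-A)^{-1}\|\le C/|\mu|$ on $\mathcal C$, so $S=\cO(|k|^{-1})$. The direct sum over $k$ is therefore meromorphic, which is 3).
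\end{proof}

\section{Angular quantization condition.}\label{s:ang}

\subsection{Formulation.}
Fix $C_1\ge1$ and let $|\la|+|k|\le5C_1|\mu|$. Here $p^2=\mu^2-W^2$. Choose first $H$ large and then $a$ small. We can arrange that $\Delta_\vt$ is close to $1$ for $|\Im\vt|\le H+1$, and that one branch of $p$ satisfies
\begin{equation}\label{e:strip}
\Big|\frac p{\mu\sqrt{\Delta_\vt}}-1\Big|\le\frac1{20}\qquad\text{on }\Sigma=\{|\Im\vt-H|\le1\}.
\end{equation}
This branch is $2\pi$-periodic in $\vt$, and so are $w^\pm$. Define the period
$$I=\frac1{2\pi i}\int_{\vt=iH}^{\vt=iH+2\pi}\phi^+ds\ \sim\ \sum_{j\ge0}I_j(\la,\mu,k),\qquad I_0=\frac1{2\pi}\int p\,ds .$$
In the variable $\cos\vt$, the contour encircles both poles of the sphere and all the turning points between them.

On $\Sigma$ the quotient $B/p$ is close to $1$, so $I_1=0$ by \eqref{e:terms}. The symmetry $\vt\mapsto-\bar\vt$ shows that $I_0$ is real for real parameters. We have $W^2=k^2/\sin^2\vt-2a\la k+\cO(a^2)$. Letting $H\to\infty$ at $a=0$ therefore gives
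\begin{equation}\label{e:I0}
I_0=\mu,\qquad\partial_aI_0=\la k/\mu\qquad\text{for }a=0 .
\end{equation}

\begin{proposition}\label{p:ang}
Let $|a|$ be small depending on $C_1$.

1) Let $l\in\Z+\frac12$ be large, $|k|\le l$ and $|\la|<C_1l$. Then $A_k(\la)$ has a simple eigenvalue $\mu_{lk}(\la)$, holomorphic in $\la$, with
$$|\mu_{lk}-l|\le C|a|l+\cO(1),\qquad I(\la,\mu_{lk},k)=l+\tfrac12+\cO(l^{-\infty}).$$

2) Every large eigenvalue $\mu$ with $\Re\mu>0$ and $|\la|+|k|\le\frac12C_1|\mu|$ is one of these.
\end{proposition}

\subsection{Proof of Proposition \ref{p:ang}.}
{\bf Monodromy of an eigenfunction.} At $\vt=0$ and $\vt=\pi$ the system has a regular singular point with exponents $\pm|k|$. Since $|k|\ge\frac12$, the square integrable solutions are the multiples of the Frobenius solution with exponent $|k|$. An eigenfunction is thus of the form $v=(\sin\vt)^{|k|}g(\vt)$, with $g$ holomorphic near $[0,\pi]$.

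The maps $v\mapsto\s_2v(-\vt)$ and $v\mapsto\s_2v(2\pi-\vt)$ preserve the equation. By uniqueness of the Frobenius solutions,
$$g(-\vt)=\pm\s_2g(\vt),\qquad g(2\pi-\vt)=\pm\s_2g(\vt),$$
with independent signs. Composing the two reflections gives $g(\vt+2\pi)=\pm g(\vt)$ for $|\Im\vt|\le H+1$. Hence $v(\vt+2\pi)=\pm v(\vt)$ on $\Sigma$. The monodromy matrix over one period has determinant $1$, so its trace is $\pm2$.

{\bf The trace by WKB.} Let $h=|\mu|^{-1}$ and solve
$$\frac{d\vt}{dt}=\frac{I_0\sqrt{\Delta_\vt}}p,\qquad\vt(0)=iH,\qquad0\le t\le2\pi .$$
By \eqref{e:strip} we have $|d\vt/dt-1|\le2/19$, so the path stays in $\Sigma$. Along it $p\,ds=I_0\,dt$, so the path is progressive for $p$ or for $-p$. The primitive of $p\,ds$ is injective on $\Sigma$ by \eqref{e:strip}. Its increment along the path is $2\pi I_0$, and therefore $\vt(2\pi)=iH+2\pi$.

Since $w^+-w^-$ is close to $2$, formula \eqref{e:sum} gives $\int\phi^-ds=-2\pi iI+\cO(h^\infty)$. Taking the trace in \eqref{e:prop}, we find that at an eigenvalue
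$$\cos2\pi I=\pm1+\cO(h^\infty)e^{2\pi|\Im I|}.$$
This forces $\Im I$ to be bounded, and then
\begin{equation}\label{e:half}
\operatorname{dist}\big(I,\tfrac12\Z\big)=\cO(h^\infty),\qquad\operatorname{dist}\big(I_0,\tfrac12\Z\big)=\cO(h).
\end{equation}

{\bf Counting.} Let $n\in\frac12\Z$ be large and $|\la|+|k|\le2C_1n$. By \eqref{e:I0} and Cauchy's estimates, $|I_0-\mu|\le C|a|n$ and $|\partial_\mu I_0-1|\le C|a|$ on the disc $|\mu-n|<n/2$. So the set
$$O_n=\{\mu:\ |\mu-n|<n/2,\ |I_0-n|<\tfrac14\}$$
is a small Jordan domain that moves continuously with $a$. By \eqref{e:half} its boundary contains no eigenvalue. The rank of the Riesz projection of $O_n$ is therefore constant as $a$ decreases to $0$. At $a=0$ we have $A_k=\mathbb D_k$ and $I_0=\mu$. So the rank is $1$ if $n$ is an integer greater than $|k|$, and it is $0$ otherwise.

With $n=l+\frac12$, this and \eqref{e:half} give 1). An eigenvalue as in 2) has $|\Im\mu|\le C|a||\mu|$ by \eqref{e:apriori}. By \eqref{e:half} it lies in some $O_n$, and 2) follows. \qed

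\section{Radial quantization condition.}\label{s:rad}

\subsection{Formulation.}
Fix $C_0\ge4/z_0$. We first look at the \emph{model case} $a=0$, $\la>0$, $\tau=\mu/\la\in[0,C_0]$. There $p^2=\la^2(U-\tau^2)$, where $U=r^2/F(r)$ satisfies
\begin{equation}\label{e:U}
\xi U'(\xi)>0\quad\text{for }\xi\in(\xi_-,\xi_+)\setminus\{0\},\qquad U=z_0^{-2}\big(1+\beta^2\xi^2+\cO(\xi^3)\big).
\end{equation}
Let $\mathsf S$ be the square with corners
$$\xi_1=\ve(1+i),\qquad\xi_2=\ve(-1+i),\qquad\xi_3=-\xi_1,\qquad\xi_4=-\xi_2,$$
where $\ve$ is a small constant fixed below. For $\tau=1/z_0$ there is a branch $p=\mu\beta\xi(1+\cO(\xi))$ on $\mathsf S$. For nearby parameters it remains single-valued and nonzero near $\partial\mathsf S$. Define the period
$$N=\frac1{2\pi i}\oint_{\partial\mathsf S}\phi^+d\xi\ \sim\ \sum_{j\ge0}N_j(\la,\mu,k),\qquad N_0=\frac1{2\pi}\oint_{\partial\mathsf S}p\,d\xi .$$
By complex conjugation, $iN_0$ is real for real parameters.

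At $a=0$, $\la=z_0\mu$, the integrands are meromorphic in $\mathsf S$ with their only pole at $0$. At $\xi=0$ we have $X_0=\mu$, $B'=0$ and $r'=r_0^2z_0$. The variation of $p$ is $(X_0\,dX_0-\mu\,d\mu)/p$. Taking residues in \eqref{e:terms}, we find at these parameter values
\begin{equation}\label{e:N}
\begin{gathered}
N_0=0,\qquad dN_0=\frac i{\beta z_0}\Big(d\la-z_0\,d\mu-\frac k{r_0^2}\,da\Big),\\
N_1=-\frac12-\frac i{\beta z_0}\frac{\gq Q}{r_0},\qquad N_2=\frac{\gm r_0^2z_0}{2i\beta\mu}+(\text{even in }\gm).
\end{gathered}
\end{equation}

\begin{proposition}\label{p:rad}
1) There is $\eta>0$ such that the following holds for small $h$ and
$$|a|<\eta,\qquad|h\la-z_0|<\eta,\qquad|h\mu-1|<\eta,\qquad|hk|\le2 .$$
There is a function $\cN=N+\cO(h^\infty)$, holomorphic in $(\la,\mu)$, such that
$$\cW(\la,\mu)=0\quad\Longleftrightarrow\quad\cN\in\{0,1,2,\dots\}.$$

2) For every $\eta_1>0$ there is $\eta_2>0$ such that $\cW(\la,\mu)\ne0$ whenever $|\la|$ is large, $|a|<\eta_2$, $|\arg\la|<\eta_2$, and
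$$|\mu|+|k|\le C_0|\la|,\qquad\Re\mu\ge0,\qquad|\Im\mu|\le\eta_2|\la|,\qquad|\la-z_0\mu|\ge\eta_1|\la| .$$
\end{proposition}

In both parts $|\Omega_\pm|<\Re\la$, so $\la\notin\cE_k$. All paths in the proof are chosen in the model case, where they are \emph{strictly} progressive for $\tau$ in a compact set. This is an open condition. It persists when $a$ and $\arg\la$ are small, $|k|\le C_0|\la|$, and $\tau$ is complex and near that set. The branch of $p$ is followed by continuity, and statements about quadrants refer to the model case.

\subsection{From the horizons to the square.}
We claim that, for all $\tau\in[0,C_0]$,
\begin{equation}\label{e:types}
\begin{aligned}
&f^+\text{ has type $p$ at $\xi_1$, with $p$ in the first quadrant;}\\
&f^-\text{ has type $p$ at $\xi_3$, with $p$ in the third quadrant.}
\end{aligned}
\end{equation}

On a circle $|\xi-\xi_\pm|=\delta$ of small fixed radius, take the branch
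$$p=-\frac{\la\,(1+\cO(\delta))}{|\kappa_\pm|\,(\xi-\xi_\pm)} .$$
The counterclockwise circle is strictly progressive for it. By \eqref{e:prop}, the monodromy acting on $u$ is an exponentially large multiple of $\operatorname{diag}(1,0)+\cO(h^\infty)$. Its determinant is $1$. So one eigenvalue is exponentially large, with an eigenvector of type $p$, and the other is exponentially small. Now $f^\pm$ is an eigenvector with eigenvalue $e^{2\pi i\nu_\pm}$, and
$$|e^{2\pi i\nu_\pm}|=e^{2\pi(\Re\la-\Omega_\pm)/|\kappa_\pm|}>1 .$$
Hence $f^\pm$ has type $p$ at every point of its circle.

Take $\ve\ll\delta$, and move left along the line $\Im\xi=\ve$ from the left side of the circle around $\xi_+$ to $\xi_1$. For $\ve\le t\le\xi_+-\delta/2$, \eqref{e:U} gives $U'(t)\ge c\ve$, and so
$$\Im U(t+i\ve)=\ve U'(t)+\cO(\ve^3)>0 .$$
Thus $\Im p^2>0$ on the segment. At its starting point $\Re p>0$, so $p$ stays in the open first quadrant. The segment is therefore strictly progressive, and Lemma \ref{l:wkb} gives the first line of \eqref{e:types}.

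For the second line, move right along $\Im\xi=-\ve$ from the circle around $\xi_-$ to $\xi_3$. Again $\Im p^2>0$, but now $\Re p<0$. So $p$ stays in the third quadrant, and this segment is strictly progressive too.

\subsection{Away from the barrier top: proof of 2).}
Let $\tau\ne1/z_0$, and follow the diagonal $\xi=te^{i\pi/4}$ from $\xi_1$ to $\xi_3$. Its tangent is $e=-e^{i\pi/4}$, and by \eqref{e:U}
$$(pe)^2=\la^2\big(-z_0^{-2}\beta^2t^2+\cO(t^3)+i(z_0^{-2}-\tau^2)\big).$$
For $t\ne0$ this has negative real part, provided $\ve$ is small. For $t=0$ it is imaginary and nonzero. So $pe$ is never real. At $\xi_1$ we have $\Im(pe)<0$, and hence the diagonal is strictly progressive.

At $\xi_3$ we have $\Im p^2>0$ and $\Im(pe)<0$, so the continued branch lies in the first quadrant. By Lemma \ref{l:wkb} and \eqref{e:types}, the solutions $f^+$ and $f^-$ have opposite types at $\xi_3$. They are therefore independent. The argument is uniform for $\tau\in[0,C_0]$ with $|1-z_0\tau|\ge\eta_1/2$, which proves 2).

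\subsection{At the barrier top: proof of 1).}
Let $\tau=1/z_0$, so that $p=\mu\beta\xi(1+\cO(\ve))$ on $\partial\mathsf S$. The four sides
$$\xi_1\to\xi_2,\qquad\xi_1\to\xi_4,\qquad\xi_3\to\xi_2,\qquad\xi_3\to\xi_4$$
are strictly progressive, since $\Im(\xi e)=-\ve$ on each of them. By \eqref{e:types}, $f^+$ has type $p$ on the first two sides and $f^-$ has type $p$ on the last two. Put
$$\cN=\frac1{2\pi i}\Big(\int_{\xi_4\to\xi_1\to\xi_2}d\log u_+(f^+)+\int_{\xi_2\to\xi_3\to\xi_4}d\log u_+(f^-)\Big).$$
This is holomorphic in $(\la,\mu)$, and $\cN=N+\cO(h^\infty)$ by Lemma \ref{l:wkb}.

Suppose $\cW=0$. Then $f^+$ has type $p$ on all of $\partial\mathsf S$, and $\cN$ is the winding number of $u_+(f^+)$. The first component of $f^+$ is $u_++u_-=u_+(1+\cO(h^\infty))$, and it is holomorphic in $\mathsf S$. By the argument principle $\cN$ is its number of zeros, a nonnegative integer.

Conversely, suppose that $\cN$ is an integer and $\cW\ne0$. As $e^{2\pi i\cN}=1$, the quotient $u_+(f^+)/u_+(f^-)$ takes the same value $c$ at $\xi_2$ and $\xi_4$. The nonzero solution $g=f^+-cf^-$ then has $u_+(g)=0$ at both corners, so it has type $-p$ there. The reversed sides start at these two corners and are progressive for $-p$. Hence $g$ has type $-p$ on all of $\partial\mathsf S$.

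The function $w^+-w^-=2p/B+\cO(h)$ winds once around $0$ along $\partial\mathsf S$. By Lemma \ref{l:wkb} and \eqref{e:sum}, the number of zeros in $\mathsf S$ of the first component of $g$ is
$$\frac1{2\pi i}\oint_{\partial\mathsf S}\phi^-d\xi+\cO(h^\infty)=-1-\cN+\cO(h^\infty).$$
Therefore $\cN\le-1$. So $\cN\in\{0,1,2,\dots\}$ implies $\cW=0$, and the proposition is proved. \qed

\section{Combination of both quantization conditions.}\label{s:comb}

\subsection{Proof of Theorem \ref{t:sector}.}
Fix one value of $\delta$ in \eqref{e:large}. If an eigenvalue $\mu$ violates \eqref{e:large}, then \eqref{e:apriori} gives, for small $a$ and large $|\la|$,
\begin{equation}\label{e:C0}
|\mu|+|k|\le C_0|\la| ,
\end{equation}
with $C_0$ depending only on $M,Q,\Lambda$. We use this $C_0$, enlarged if necessary, in Section \ref{s:rad}. In Section \ref{s:ang} we take $C_1=1+4z_0(1+C_0)$. The remaining small constants are chosen in the order $\eta,\ \ve_0,\ \eta_1,\ \ve_1,\ a_0$.

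{\bf The formal solution.} Let $h=1/l$ and $|k|\le l$, and consider the equations
\begin{equation}\label{e:BS}
N(\la,\mu,k)=m,\qquad I(\la,\mu,k)=l+\tfrac12
\end{equation}
on the polydisc $|h\la-z_0|<\eta$, $|h\mu-1|<\eta$. For $a=0$ the map $(N_0,I_0)$ sends the centre to $(0,l)$. By \eqref{e:I0} and \eqref{e:N}, its Jacobian in $(\la,\mu)$ at the centre is the invertible matrix
$$\begin{pmatrix}i/(\beta z_0)&-i/\beta\\0&1\end{pmatrix}.$$
For small $\eta,a,h$, the Jacobians of $(N_0,I_0)$ and $(N,I)$ are close to this matrix on the whole polydisc. So both maps are uniformly bi-Lipschitz there.

For $0\le m\le\ve_0l$ the equations $N_0=m$, $I_0=l$ then have a unique solution, which lies near the centre. It is analytic and homogeneous of degree $1$ in $(m,l,k)$. Expand \eqref{e:BS} around it. Each further order is a linear equation with the same invertible Jacobian. We obtain a formal solution $(\la,\mu)$, whose first component we write as $\sum\cG_j(m,l,k;\gm)$. The terms $\cG_0,\cG_1$ are built from $N_0,N_1,I_0,I_1$ alone, so they do not depend on $\gm$.

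{\bf Existence.} On the circle $|\la-z_0l|=\eta l/2$, Propositions \ref{p:ang} and \ref{p:rad} and formula \eqref{e:N} give
$$\Big|\cN\big(\la,\mu_{lk}(\la),k\big)-m-\frac{i(\la-z_0l)}{\beta z_0}\Big|\le C(\eta^2+|a|+\ve_0)\,l+\cO(1)<\frac{\eta l}{2\beta z_0}.$$
By Rouch\'e's theorem, the equation $\cN(\la,\mu_{lk}(\la),k)=m$ has exactly one root $\la^+_{mlk}$ inside the circle. For integer $m\ge0$ it is a quasi-normal mode, by Propositions \ref{p:rad} and \ref{p:res}.

The pair $(\la^+_{mlk},\mu_{lk}(\la^+_{mlk}))$ solves \eqref{e:BS} modulo $\cO(l^{-\infty})$. Since $(N,I)$ is bi-Lipschitz, the formal solution is its asymptotic expansion. The same construction with $-\gm$ gives $\la^-_{mlk}$, which is a quasi-normal mode for the mass $\gm$ by \eqref{e:sym}.

{\bf There are no other modes.} Let $\la$ be a pole of $\cR_\chi(\cdot,k)$ with $\Re\la$ large and $\Im\la>-\ve_1\Re\la$. Then $\Im\la\le0$. By Proposition \ref{p:res} some eigenvalue violates \eqref{e:large}, so $|k|\le C_0|\la|$. Hence $|\Omega_\pm|<\Re\la$ and $\la\notin\cE_k$. By the same proposition, $\cW(\la,\mu)=0$ for some eigenvalue $\mu$. This $\mu$ satisfies \eqref{e:C0} by Lemma \ref{l:large}. Replacing $\gm$ by $-\gm$ if necessary, we may assume $\Re\mu\ge0$.

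By \eqref{e:apriori} and part 2) of Proposition \ref{p:rad}, we have $|\la-z_0\mu|<\eta_1|\la|$. By part 2) of Proposition \ref{p:ang}, $\mu=\mu_{lk}(\la)$ for some $l\ge|k|$. Thus
$$|\la-z_0l|+|\mu-l|\le C(\eta_1+|a|)\,l+\cO(1).$$
Part 1) of Proposition \ref{p:rad} now shows that $\cN=m$ is a nonnegative integer. Moreover $m\le C(\eta_1+|a|)\,l+\cO(1)\le\ve_0l$. By the uniqueness in Rouch\'e's theorem, $\la=\la^\pm_{mlk}$. \qed

\subsection{Proof of Theorem \ref{t:strip}.}
For $m=0$ the equations $iN_0=0$, $I_0=l$ are real, so $\cG_0(0,l,k)$ is real by uniqueness. The derivative $\partial_m\cG_0$ is close to $-i\beta z_0$. Hence
$$\Im\la^\pm_{mlk}\le-\tfrac12\beta z_0m+\cO(1),$$
and the modes with $\Im\la>-\nu_0$ have $m\le C_m$. For such $m$, Taylor's formula rearranges $\sum\cG_j$ into $\sum\cF_j$, where
$$\cF_j(m,l,k;\gm)=\sum_{i=0}^j\frac{m^i}{i!}\,(\partial_m^i\cG_{j-i})(0,l,k;\gm)$$
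is homogeneous of degree $1-j$ in $(l,k)$. Let $\cF^\pm$ be Borel sums of these series for $\pm\gm$. Then $\la^\pm_{mlk}=\cF^\pm(m,l,k)+\cO(l^{-\infty})$. The term $\cF_0=\cG_0(0,l,k)$ is real and independent of $m$, and $\cF_0,\cF_1$ are independent of $\gm$.

Let $a=0$. The second equation in \eqref{e:BS} then contains neither $\la$ nor $\gm$, and it gives $\mu=l+\frac12+\cO(l^{-1})$. By \eqref{e:N} the first equation becomes
$$\frac i{\beta z_0}\Big(\la-z_0\mu-\frac{\gq Q}{r_0}\Big)=m+\frac12+\cO(l^{-1}),$$
which is \eqref{e:lead}. Subtracting the first equations for $\gm$ and $-\gm$ gives
$$\frac i{\beta z_0}(\cF^+-\cF^-)+\frac{\gm r_0^2z_0}{i\beta\mu}=\cO(l^{-2}).$$
Since $r_0^2z_0^2=F(r_0)$, this is \eqref{e:fine}.

Finally, differentiate $N_0=0$, $I_0=l$ in $a$ at $a=0$. By \eqref{e:I0} and \eqref{e:N},
$$\partial_a\mu=-z_0k,\qquad\partial_a\la=z_0\,\partial_a\mu+\frac k{r_0^2}.$$
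Hence $\cF_0=z_0l+ak\,(r_0^{-2}-z_0^2)+\cO(a^2l)$. The function $\cF_0/l$ is analytic in $(a,k/l)$, so this expansion may be differentiated in $k$. This gives \eqref{e:zeeman}. \qed

\end{document}
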